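\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hr}{H^{\mathrm{rel}}}

\begin{document}

\title{Exact law of unbounded entropy production and persistent fragmentation after a repulsive-to-attractive quench in long-range interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact dynamics of $N$ bosons or spinless fermions in one dimension whose $1/r^\alpha$ interaction is switched from repulsive to attractive.
Simulations of five trapped particles have suggested that the occupation entropy $S_n$ grows without bound.
If the trap is released at the quench and $\alpha>\sqrt3-1$, we prove that $S_n(t)/\ln t\to f+(1-f)\max(1-\alpha,0)$, where $f$ is the fraction of particles that leave in bound clusters.
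Bound particles fragment over order $t$ natural orbitals, and for $\alpha<1$ free particles fragment over order $t^{1-\alpha}$.
For every $\alpha>0$, any attractive quench of released bosons gives growth of order $\ln t$, which a weak trap of frequency $\omega$ cuts off at order $\ln(1/\omega)$.
If the trap is left unchanged, the entropy is bounded in time.
We prove that for strong attraction $g$ it is nevertheless of order $\ln g$ during all but a vanishing fraction of every time interval longer than $g^{-3/4}$, however late.
No orbital truncation or ergodic hypothesis is used.
\end{abstract}

\section{Introduction}

Trapped ions, Rydberg atoms and dipolar gases give experimental access to interactions that fall off as $1/r^\alpha$, in some cases with an adjustable exponent~\cite{Defenu,Monroe}.
A drastic way to drive such a system out of equilibrium is to reverse the sign of the interaction.
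With contact forces this protocol produces the metastable super-Tonks-Girardeau gas~\cite{Haller}.

Molignini and Chakrabarti simulated the same quench for five trapped particles with power-law forces, using the multiconfigurational time-dependent Hartree method with up to $M=20$ orbitals~\cite{MC}.
For every $M$ the natural occupations became nearly equal and the occupation entropy approached $\ln M$.
They interpreted this as violent fragmentation and unbounded entropy production, common to bosons and fermions, with a change of behavior near $\alpha=1$.
Saturation at $\ln M$ also means that the basis is exhausted~\cite{Schaefer}, so these data cannot fix a growth law.
Related studies treat dipolar lattice bosons numerically~\cite{MC2,Roy} and classical trap quenches exactly~\cite{KS}.

The closest analytical results concern a single bound object, whose delocalized center of mass mixes the one-body state of its constituents~\cite{PP,Pinheiro}.
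Cosme, Weiss and Brand showed that this effect spoils finite-orbital calculations for released attractive bosons~\cite{Cosme}.
Work on entanglement in collisions has concentrated on two particles and on the finite value left after the collision~\cite{Weder,Giraud}.
For confined systems, general bounds on the time-averaged purity require nondegenerate energy gaps and an infinite averaging time~\cite{LPSW}.
We know of no earlier growth law for the full $N$-body problem.

In this work we address three questions:
i) When is entropy production really unbounded, and at what rate?
ii) How do the range of the force and the particle statistics enter?
iii) Does fragmentation persist when the trap is kept?

We find that after release the entropy grows logarithmically, with a coefficient fixed by $\alpha$ and one measurable scattering probability.
One contribution comes from the known center-of-mass mechanism, acting on every outgoing cluster.
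A second appears for $\alpha<1$, where the tail of the force keeps entangling particles that are flying apart.
In the unchanged trap of Ref.~\cite{MC} there is a finite ceiling, but after a strong quench the entropy remains comparable to it at almost all times.

The paper is organized as follows.
Sections 2 and 3 introduce the model and the measures of fragmentation.
Section 4 derives the exact growth law.
Section 5 gives bounds for all $\alpha$ and both statistics, and Sec.~6 treats weak and unchanged traps.
We conclude in Sec.~7.
Three appendices contain supporting estimates.

\section{Model and theoretical approach}

In the units of Ref.~\cite{MC}, the Hamiltonian of $N\ge2$ particles is
\begin{equation}
H=H_0+g_dV,\qquad H_0=\frac12\sum_j(p_j^2+\omega^2x_j^2),\qquad V=\sum_{i<j}w(x_i-x_j),
\end{equation}
with $w(x)=1/(|x|^\alpha+\epsilon)$ and $\alpha,\epsilon>0$.
The initial state $\psi_0$ is the bosonic or fermionic ground state for $\omega=1$ and $g_d=g_0\ge0$.
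At $t=0$ we set $g_d=-g<0$ and choose a final trap frequency $\omega\in[0,1]$.
The protocol of Ref.~\cite{MC} is $\omega=1$, and $\omega=0$ is free expansion.
Constants $C$ never depend on $t$ or $\omega$.
They may depend on the other parameters, except that they are independent of $g$ in Eqs.~\eqref{energy} and~\eqref{ceiling}, Lemma~\ref{binding} and Sec.~6.2.

The center of mass $X=N^{-1}\sum_jx_j$ separates exactly~\cite{Kohn}.
The state $\psi_t$ is therefore the product of a Gaussian in $X$ and a function of the relative coordinates, which evolves under a Hamiltonian $\Hr$.
The variance of $X$ is $b(t)^2/2N$, where
\begin{equation}
b^2=\cos^2\omega t+s^2,\qquad s(t)=\frac{\sin\omega t}{\omega}\quad(s=t\text{ for }\omega=0).
\end{equation}
Since $V$ is bounded, energy conservation and $\dot x_1=p_1$ give
\begin{equation}\label{energy}
\langle H_0\rangle_t\le C(1+g),\qquad
\|x_1\psi_t\|\,\|p_1\psi_t\|\le C(1+g)\,t_*,\qquad t_*=1+\min(t,1/\omega).
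\end{equation}

\section{Quantities of interest}

For any $N$-body vector $\zeta$, let $\gamma[\zeta]=\Tr_{2,\dots,N}|\zeta\rangle\langle\zeta|$, with eigenvalues $\bar n_1\ge\bar n_2\ge\dots$.
For $\zeta=\psi_t$ these are the natural occupations per particle.
The \emph{occupation entropy} and the \emph{weight of the first $M$ orbitals} are
\begin{equation}
S_n(t)=-\sum_i\bar n_i\ln\bar n_i,\qquad F_t(M)=\sum_{i\le M}\bar n_i .
\end{equation}
By Ky Fan's principle $F_t(M)=\|\psi_t\|_M^2$, where
\[
\|\zeta\|_M=\sup\{\|Q\zeta\|:\ Q\text{ a projection of rank}\le M\text{ acting on particle 1}\}.
\]
This quantity obeys the triangle inequality and $\|\zeta\|_M^2\le\min(\|\zeta\|^2,M\|\gamma[\zeta]\|)$.
It is unchanged by unitaries that act separately on particle 1 and on the others.

The following elementary bounds relate entropy to phase-space area.

\begin{lemma}\label{area}
For any $\zeta$, $\sum_i(i-\frac12)\bar n_i\le\|x_1\zeta\|\,\|p_1\zeta\|$.
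For a normalized state and any $\delta>0$,
\begin{equation}\label{rank}
\sum_i\bar n_i\ln i\le S_n\le(1+\delta)\sum_i\bar n_i\ln i+\ln(1+1/\delta),
\qquad S_n\le1+\ln\sum_i i\,\bar n_i .
\end{equation}
\end{lemma}

\begin{proof}
The oscillator $\frac12(\mu x_1^2+p_1^2/\mu)$ has levels $i-\frac12$, so its expectation is at least $\sum_i(i-\frac12)\bar n_i$.
Optimizing over $\mu$ gives the first claim.
The lower bound on $S_n$ follows from $\bar n_i\le1/i$.
The upper bounds are Gibbs' inequality with weights proportional to $i^{-1-\delta}$ and to $e^{-i/m}$, where $m=\sum_ii\,\bar n_i$.
\end{proof}

In particular $S_n\ge(1-F_t(M))\ln M$, and Eq.~\eqref{energy} gives
\begin{equation}\label{ceiling}
1-F_t(M)\le C(1+g)\,t_*/M,\qquad S_n(t)\le\ln[(1+g)\,t_*]+C .
\end{equation}
This is a standard energy--entropy bound~\cite{Wehrl}.
It shows that unbounded entropy requires either opening the trap or increasing $g$.

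To quantify binding, let $1_\ell$ be the indicator of the event $\min_{j\ge2}|x_1-x_j|\le\ell$.
Then $q_\ell(t)=\|1_\ell\psi_t\|^2$ is the mean \emph{fraction of particles with a neighbor} within distance $\ell$.

\begin{lemma}\label{near}
For all $t$ and $\omega$, $\ \|1_\ell\psi_t\|_M^2\le2(N-1)\sqrt{N/\pi}\;M\ell/b(t)$.
\end{lemma}

\begin{proof}
Each $x_j$ is the sum of $X$ and an independent variable, so its probability density is at most $\sqrt{N/\pi}/b$.
For a normalized orbital $u$, the Cauchy--Schwarz inequality in $x_1$ gives
\[
\langle u,\gamma[1_\ell\psi_t]u\rangle\le\int dr\,|u(r)|^2\sum_{j\ge2}\operatorname{Prob}(|x_j-r|\le\ell)\le2\ell(N-1)\frac{\sqrt{N/\pi}}{b}.\qedhere
\]
\end{proof}

Our lower bounds also apply to the coefficient entropy $S_C$ of Ref.~\cite{MC}, because $S_C\ge S_n-\ln N$ in every orbital basis.
To see this, draw a configuration from the state and then one of its $N$ particles.
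The orbital of that particle has Shannon entropy at least $S_n$ and at most $S_C+\ln N$.

\section{Unbounded entropy production in free expansion}

We now present the main result. Besides $t$, it involves the scale
\begin{equation}
R(t)=1+\int_1^t s(\tau)^{-\alpha}\,d\tau .
\end{equation}
For $\omega=0$ this is of order $t^{1-\alpha}$, $\ln t$ or $1$ when $\alpha<1$, $\alpha=1$ or $\alpha>1$, respectively.

\begin{theorem}\label{law}
Let $\omega=0$ and $\alpha>\sqrt3-1$. For bosons or fermions, the bound fraction
\[
f=\lim_{\ell\to\infty}\liminf_{t\to\infty}q_\ell(t)=\lim_{\ell\to\infty}\limsup_{t\to\infty}q_\ell(t)
\]
is well defined. As $t\to\infty$, with $M$ allowed to depend on $t$,
\begin{equation}\label{steps}
F_t(M)\longrightarrow
\begin{cases}
0,& M\ll R(t),\\
1-f,& R(t)\ll M\ll t,\\
1,& M\gg t,
\end{cases}
\end{equation}
and
\begin{equation}\label{main}
\frac{S_n(t)}{\ln t}\longrightarrow\sigma=f+(1-f)\max(1-\alpha,0).
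\end{equation}
\end{theorem}

Here $A\ll B$ means $A/B\to0$. The next three subsections contain the proof.

\subsection{Outgoing clusters}

Let $a$ be a partition of the particles into $k$ clusters.
Write $x=y+z$, where $y_i$ is the center of mass of the cluster containing $i$.
This splits $\mathbb R^N$ orthogonally, with $y$ in a $k$-dimensional subspace $X_a$.
The internal Hamiltonian $H^a$ acts on $z$ and contains the interactions within clusters.
Let $I_a(x)$ be the sum of the remaining terms $-gw(x_i-x_j)$.
A \emph{channel} $\nu$ consists of a partition and an element $\phi_\nu(z)$, of energy $E_\nu$, of an orthonormal basis of bound states of $H^a$.
We take $\phi_\nu$ to be a product over clusters, with factor $1$ for a single particle.

We use Derezi\'nski's theorem on asymptotic completeness~\cite{Derezinski,HS}.
Suppose that the pair potential is a bounded compactly supported function plus a smooth function whose $m$th derivative is $O(|x|^{-\alpha-m})$ for all $m\ge0$, with $\alpha>\sqrt3-1$.
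Then every normalized initial state has amplitudes $u_\nu\in L^2(X_a)$, with $\sum_\nu\|u_\nu\|^2=1$, such that in norm
\begin{equation}\label{AC}
\psi_t=\sum_\nu e^{-iE_\nu t}\phi_\nu\otimes
\exp\Big(-\frac i2tp_y^2-i\int_0^tI_a(\tau p_y)\,d\tau\Big)\check u_\nu+o(1).
\end{equation}
Here $\check u$ is the inverse Fourier transform, and the integral is Dollard's phase~\cite{Dollard}.
Our potential satisfies the hypothesis.
We call a channel \emph{free} if particle 1 forms a cluster by itself and \emph{bound} otherwise, and we define $f=\sum_{\nu\text{ bound}}\|u_\nu\|^2$.
Equation~\eqref{split} below shows that this agrees with the definition in the theorem.

Let $U_a(v)=-g\sum|v_i-v_j|^{-\alpha}$, summed over pairs in different clusters.
Since $w(x)-|x|^{-\alpha}=O(|x|^{-2\alpha})$ and $2\alpha>1$, the difference $\int_0^tI_a(\tau v)d\tau-R(t)U_a(v)$ converges for almost every $v$.
We absorb its limit, and constant phases, into $u_\nu$.

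Call $u$ \emph{regular} if it is smooth and supported in a product of pairwise disjoint compact intervals, one for each cluster velocity.
Finite sums of regular functions are dense.
For any smooth compactly supported $h$, the explicit free propagator gives
\[
\big\|e^{-itp_y^2/2}\check h-(it)^{-k/2}e^{i|y|^2/2t}h(y/t)\big\|\le\|\Delta h\|/2t .
\]
For $h=e^{-iRU_a}u$ with $u$ regular, the right side is $O(R^2/t)\to0$.
Channels with the same partition are orthogonal, so the sum in Eq.~\eqref{AC} can be truncated uniformly in $t$.
Thus, to any prescribed accuracy and for all large $t$, $\psi_t$ is a fixed finite sum of terms
\begin{equation}\label{Phi}
\Phi_t=e^{-iE_\nu t}\phi_\nu(z)\,s^{-k/2}\,e^{i\dot s|y|^2/2s}\,e^{-iR\,U_a(y/s)}\,u(y/s),\qquad u\text{ regular},
\end{equation}
with $s=t$.

In $\Phi_t$, distances within a cluster stay bounded in probability, while distances between clusters are of order $s$.
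Terms with different partitions therefore become orthogonal.
Moreover, $1_\ell\Phi_t\to0$ in a free channel, and $\sup_t\|(1-1_\ell)\Phi_t\|\to0$ as $\ell\to\infty$ in a bound channel.
Hence for each $\delta>0$ there is a finite sum $\Xi_t$ of free terms~\eqref{Phi} such that, for every large $\ell$ and then all large $t$,
\begin{equation}\label{split}
|q_\ell(t)-f|\le\delta,\qquad\|(1-1_\ell)\psi_t-\Xi_t\|\le\delta .
\end{equation}

\subsection{Fragmentation on two scales}

Lemma~\ref{near} controls the bound part of the state. The free part is governed by the Dollard phase.

\begin{lemma}\label{free}
We have $\|\Xi_t\|_M^2\le CM/R$.
There is also a one-particle projection $Q$ of rank at most $M$ with $\|(1-Q)\Xi_t\|^2\le CR/M$.
\end{lemma}

\begin{proof}
It suffices to treat one term.
For the first bound we then use the triangle inequality.
For the second we divide the rank equally among the terms and project onto the span of the chosen orbitals.

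In a free channel $y_1=x_1$, and $\phi_\nu$ does not involve particle 1.
The dilation and the quadratic phase in Eq.~\eqref{Phi} act separately on particle 1 and on the others.
The nonzero occupations are therefore the eigenvalues of $KK^\dagger$, where
\[
K(v_1,v')=e^{-iRU_a(v_1,v')}u(v_1,v')
\]
and $v'$ lists the velocities of the other clusters.
Since $\|v_1K\|_2\le C$ and $\|\partial_{v_1}K\|_2\le CR$, Lemma~\ref{area} gives $\sum_{i>M}\bar n_i\le CR/M$.
This is the second bound.

For the first we follow H\"ormander's argument for oscillatory integrals~\cite{Hormander}.
Let $v_2$ be the velocity of another cluster, containing $N_2$ particles.
On the product of intervals supporting $u$,
\[
\partial_{v_1}\partial_{v_2}U_a=gN_2\,\alpha(\alpha+1)|v_1-v_2|^{-\alpha-2}
\]
is bounded below by a positive constant.
Thus $U_a(v_1,v')-U_a(\tilde v_1,v')$ equals $v_1-\tilde v_1$ times a smooth function whose $v_2$ derivative is bounded below.
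Two integrations by parts in $v_2$ give
\[
|KK^\dagger(v_1,\tilde v_1)|\le C(1+R|v_1-\tilde v_1|)^{-2}.
\]
Schur's test yields $\|KK^\dagger\|\le C/R$, which proves the first bound.
\end{proof}

We can now prove Eq.~\eqref{steps}.
Fix $\delta$ and $\ell$ as in Eq.~\eqref{split}.
If $M\ll t$, then $\|1_\ell\psi_t\|_M\to0$ by Lemma~\ref{near}, so
\[
\sqrt{F_t(M)}\le\sqrt{1-f+\delta}+o(1).
\]
If $M\ll R$, then also $\|\Xi_t\|_M\to0$, so $\sqrt{F_t(M)}\le\delta+o(1)$.
If $M\gg R$, the projection of Lemma~\ref{free} gives
\[
\sqrt{1-F_t(M)}\le\|(1-Q)\psi_t\|\le\sqrt{f+\delta}+\delta+o(1).
\]
Letting $\delta\to0$ proves the first two cases of Eq.~\eqref{steps}.
The third follows from Eq.~\eqref{ceiling}.

\subsection{Entropy growth law}

We write
\[
\frac1{\ln t}\sum_i\bar n_i\ln i=\int_0^\infty\big[1-F_t(t^\vartheta)\big]\,d\vartheta .
\]
By Eq.~\eqref{steps}, the integrand tends to $1$ for $\vartheta<\max(1-\alpha,0)$, to $f$ between that value and $1$, and to $0$ for $\vartheta>1$.
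For $t\ge e$ and $\vartheta>1$ it is at most $Ce^{1-\vartheta}$, by Eq.~\eqref{ceiling}.
Dominated convergence gives the limit $\sigma$.
Equation~\eqref{rank}, with $\delta\to0$ after $t\to\infty$, gives Eq.~\eqref{main} and completes the proof of Theorem~\ref{law}.\qed

\medskip
The two scales have a simple meaning.
A bound particle is spread over a length of order $t$, and its partners record its position with fixed accuracy.
A free particle has its velocity recorded by the other clusters with accuracy $1/R$.
The value $\alpha=1$ is therefore a sharp boundary.
For $\alpha\le1$ every natural occupation tends to zero, whereas for $\alpha>1$ a fraction $1-f$ of the particles remains concentrated on a bounded number of orbitals, up to an arbitrarily small error.

The theorem also fixes the size of an adequate numerical basis.
Any $M$-orbital wave function has squared overlap at most $F_t(M)$ with $\psi_t$.
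Conversely, projecting all particles onto the first $M$ natural orbitals loses weight at most $N(1-F_t(M))$.
For any fixed infidelity between $0$ and $f$, the required number of orbitals is thus of order $t$.

\section{Understanding the role of binding}

We now drop the restriction on $\alpha$ and allow any trap.
Let $P_-$ be the probability that $\Hr$, taken at $\omega=0$, is negative in the initial state.

\begin{theorem}\label{all}
Let $\alpha>0$.
For every $c<2P_-/N$ there is a constant $C$ such that, for all $\omega\in[0,1]$ and $t\ge0$,
\begin{equation}\label{two}
c\ln b(t)-C\le S_n(t)\le\ln\big[1+\min(t,1/\omega)\big]+C .
\end{equation}
For bosons, $P_->0$ at every $g>0$.
For fermions, $P_->0$ whenever two fermions can bind, in particular if $\alpha<2$ or $g$ is large.
In Theorem~\ref{law}, $f\ge2P_-/N$.
\end{theorem}

When $P_->0$, the entropy is therefore of order $\ln t$ in free expansion.
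In a weak trap its maximum and its long-time average are both of order $\ln(1/\omega)$, since $\ln b$ averages to $\ln[(1+1/\omega)/2]$.

\subsection{Binding at all times}

Negative energy forces at least one pair to stay close.
Appendix A proves the following quantitative version.

\begin{lemma}\label{binding}
Let $E>0$, and let $P_E$ be the conserved probability that $\Hr<-E$.
If $\ell\ge1$ and $g\binom N2w(\ell/2)\le E/2$, then for all $t$ and $\omega$
\[
q_\ell(t)\ge\frac2N\Big(P_E-\frac{C(1+\sqrt g)}{E\ell}\Big).
\]
\end{lemma}

To prove Eq.~\eqref{two}, take $0<c<c'<2P_-/N$, the case $c\le0$ being trivial.
Choose $E$ so small that $2P_E/N>c'$ at $\omega=0$.
As $\omega\to0$, $\Hr$ converges on a common core and hence in the strong resolvent sense.
The strict inequality therefore holds uniformly for $\omega\le\omega_0$, with some $\omega_0>0$.
For large $\ell$, Lemma~\ref{binding} then gives $q_\ell(t)\ge c'$ at all times.
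This already shows that $f\ge2P_-/N$.

By Lemma~\ref{near},
\[
\sqrt{F_t(\eta b)}\le\sqrt{1-c'}+\sqrt{C\eta\ell}.
\]
For a small fixed $\eta$ we get $1-F_t(\eta b)\ge c$, so $S_n\ge c\ln(\eta b)$.
For $\omega>\omega_0$ the width $b$ is bounded and the lower bound is trivial.
The upper bound is Eq.~\eqref{ceiling}.

\subsection{Bosons and fermions}

It remains to show that $P_->0$.
For fermions we work in the sector $x_1<\dots<x_N$ with Dirichlet conditions.
For both statistics the initial relative wave function $\varphi_0$ is then strictly positive, and $e^{-\tau\Hr}$ preserves positivity.

Suppose that $P_-=0$.
Then $\|e^{-\tau\Hr}\varphi_0\|\le1$ for all $\tau\ge0$.
It follows that $\|e^{-\tau\Hr}u\|$ stays bounded whenever $|u|\le C\varphi_0$, so such $u$ have no weight at negative energy.
They form a dense set, and hence $\Hr\ge0$.

This is impossible if a pair can bind.
Indeed, the bound pair together with distant, broad wave packets for the other particles gives a trial state of negative energy.
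In one dimension any attractive potential binds two bosons.
For two fermions, an odd trial function of width $L$ has kinetic energy of order $L^{-2}$ and potential energy at most $-gL^{-\alpha}/C$ for $L\ge1$.
It has negative energy if $\alpha<2$ and $L$ is large, or if $g$ is large.
This completes the proof of Theorem~\ref{all}.\qed

\section{Control of entropy production by the trap}

\subsection{Weak trap}

The exact law survives in a weak trap until the clusters return to the center at $t=\pi/\omega$.

\begin{theorem}\label{weak}
Let $\alpha>\sqrt3-1$, and assume that $|z|^2\phi_\nu\in L^2$ for every channel with $u_\nu\ne0$.
Then Eqs.~\eqref{steps} and~\eqref{main} hold, with the same $f$, in any limit $t\to\infty$ with $\omega t\le\theta_0<\pi$.
In particular, for fixed $0<\theta<\pi$,
\[
S_n(\theta/\omega)=(\sigma+o(1))\ln(1/\omega)\qquad(\omega\to0).
\]
\end{theorem}

Bound states away from thresholds decay exponentially~\cite{FH}.
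The assumption therefore holds unless some cluster has an eigenvalue exactly at one of its breakup thresholds.
The proof is in Appendix B.

\subsection{Unchanged trap}

We return to the protocol of Ref.~\cite{MC}, with $\omega=1$.
The center of mass no longer spreads, and the mechanisms of Sec.~4 are absent.
Strong attraction nevertheless keeps the state fragmented.

\begin{theorem}\label{trap}
Let $\omega=1$, and fix $N$, $\alpha$, $\epsilon$ and $g_0$.
There is a $\chi_*>0$, which can be taken as $\alpha/(4+4\alpha)$ if $\alpha\le1$, with the following property.
For $0<\chi<\chi_*$ and $\delta>0$, let $\mathcal E_g$ be the set of times at which $1-F_t(g^\chi)<2/N-\delta$.
Then
\begin{equation}
\lim_{g\to\infty}\ \sup_J\frac{|\mathcal E_g\cap J|}{|J|}=0,
\end{equation}
where $J$ ranges over all bounded intervals in $[0,\infty)$ of length at least $g^{-3/4}$.
Outside $\mathcal E_g$, for $g\ge1$,
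\begin{equation}\label{persist}
(2/N-\delta)\,\chi\ln g\le S_n(t)\le\ln g+C .
\end{equation}
\end{theorem}

Exceptional times are unavoidable, since the spectrum is discrete and the initial state recurs.
As in Ref.~\cite{LPSW}, we average a two-copy expression for the purity.
Here the Gaussian uncertainty of the center of mass takes the place of the assumption on energy gaps, and a very short window suffices.
We need the following estimate, proved in Appendix C.

\begin{lemma}\label{sub}
Fix $n$ and $\ell$, and let $G(\xi)=\sum_{m=1}^nw(\xi-a_m)$.
There are $C$ and $0<\kappa\le\frac12$ such that, for all real $a_1,\dots,a_n,d$ and all $\eta>0$,
\[
\big|\{\xi:\ \min_m|\xi-a_m|\le\ell,\ |G(\xi)-d|\le\eta\}\big|\le C\eta^\kappa .
\]
For $\alpha\le1$ one can take $\kappa=\frac12$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{trap}]
\emph{A close pair is always present.}
As $g\to\infty$, $\Hr/g\to-V$ in the strong resolvent sense.
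For $E=eg$ this gives $\liminf P_E\ge\operatorname{Prob}_{\psi_0}(V>e)$, which tends to $1$ as $e\to0$.
By Lemma~\ref{binding} there is an $\ell$, independent of $g$, such that
\begin{equation}\label{pair}
q_\ell(t)\ge2/N-\delta/2\qquad\text{for all $t$ and all large $g$.}
\end{equation}

Take $\kappa$ from Lemma~\ref{sub} with $n=2N-2$.
Put $h=\min(\alpha,1)$ and $\chi_*=\kappa h/(2+2h)$.
(The exponent $\kappa$ can be chosen independently of $\ell$, as Appendix C shows.)
Choose $\beta$ with $\chi/\kappa<\beta<h/(2+2h)\le1/4$, and set $\Lambda=g^\beta$.
We consider the window $t=t_0+\tau$, $0\le\tau\le\Lambda/g$, for an arbitrary $t_0$.

\emph{Within the window the interaction imprints a phase.}
Let $\varphi(\tau)=e^{i\tau H_0}\psi_{t_0+\tau}$, which has the same occupations as $\psi_{t_0+\tau}$.
With $V(\tau)=e^{i\tau H_0}Ve^{-i\tau H_0}$, Duhamel's formula gives
\[
\|\varphi(\tau)-e^{ig\tau V}\psi_{t_0}\|\le g\int_0^\tau\|(V(\tau')-V)\varphi(\tau')\|\,d\tau' .
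\]
The potential is H\"older continuous with exponent $h$.
Smoothing it over the length $r=\Lambda/\sqrt g$ gives $V_r$ with
\[
|V-V_r|\le Cr^h,\qquad|\nabla V_r|\le Cr^{h-1},\qquad|\Delta V_r|\le Cr^{h-2}.
\]
We integrate the commutator $[H_0,V_r]=-\nabla V_r\cdot\nabla-\frac12\Delta V_r$ over time and use $\langle H_0\rangle\le Cg$. This yields
\[
\|(V(\tau')-V)\varphi(\tau')\|\le Cr^h+C\frac\Lambda g\big(r^{h-1}\sqrt g+r^{h-2}\big)\le Cr^h .
\]
Hence, uniformly in $t_0$,
\begin{equation}\label{kick}
\|\varphi(\tau)-e^{ig\tau V}\psi_{t_0}\|\le C\Lambda^{1+h}g^{-h/2}\to0 .
\end{equation}

\emph{The phase fragments the close particles.}
Let $\zeta_\lambda=e^{i\lambda V}1_\ell\psi_{t_0}$.
For two configurations $x,x'$, let $\tilde x,\tilde x'$ be obtained by exchanging $x_1$ and $x_1'$. Then
\[
\Tr\gamma[\zeta_\lambda]^2=\iint\zeta_0(x)\zeta_0(x')\overline{\zeta_0(\tilde x)\zeta_0(\tilde x')}\,e^{i\lambda D}\,dx\,dx',
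\]
where $D=V(x)+V(x')-V(\tilde x)-V(\tilde x')$.
The average of $e^{i\lambda D}$ over $0\le\lambda\le\Lambda$ has modulus at most $\min(1,2/(\Lambda|D|))$.
The inequality $2|AB|\le|A|^2+|B|^2$ and the exchange symmetry give
\begin{equation}\label{purity}
\frac1\Lambda\int_0^\Lambda\Tr\gamma[\zeta_\lambda]^2\,d\lambda\le
\mathbb E\Big[1_\ell(\tilde x)\min\Big(1,\frac2{\Lambda|D|}\Big)\Big],
\end{equation}
where $x$ and $x'$ are independent samples from $|\psi_{t_0}|^2$.

Write $x_j=X+z_j$ and $x_j'=X'+z_j'$, and condition on $z$ and $z'$.
The difference $\xi=X'-X$ is still Gaussian with variance $1/N$.
Terms of $D$ that do not involve particle 1 cancel, so $D=d-G(\xi)$, where $d$ is independent of $\xi$ and
\[
G(\xi)=\sum_{j\ge2}\big[w(\xi+z_1'-z_j)+w(\xi+z_j'-z_1)\big].
\]
The factor $1_\ell(\tilde x)$ places $\xi$ within $\ell$ of one of the centers of $G$.
By Lemma~\ref{sub}, the right side of Eq.~\eqref{purity} is at most
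\[
C\int_0^1\big(2/(\Lambda u)\big)^\kappa\,du\le C\Lambda^{-\kappa}.
\]

Now take $M=g^\chi$.
The Cauchy--Schwarz inequality gives $\|\zeta_\lambda\|_M^4\le M\Tr\gamma[\zeta_\lambda]^2$, whose average is at most $Cg^{\chi-\kappa\beta}\to0$.
By Markov's inequality, $\|\zeta_\lambda\|_M=o(1)$ outside a vanishing fraction of the window, uniformly in $t_0$.
At the remaining times Eq.~\eqref{kick} gives
\[
\sqrt{F_t(M)}\le\sqrt{1-q_\ell(t_0)}+o(1),
\]
and Eq.~\eqref{pair} shows that $t\notin\mathcal E_g$ for large $g$.
Any interval $J$ is tiled by such windows, up to a fraction $g^{\beta-1/4}\to0$ of its length.
Finally, Eq.~\eqref{persist} follows from $S_n\ge(1-F_t(M))\ln M$ and Eq.~\eqref{ceiling}.
\end{proof}

\section{Conclusions and Outlook}

The entropy production reported in Ref.~\cite{MC} is bounded at fixed trap and coupling, but it becomes unbounded in two limits.
When the trap is opened, it obeys the exact law~\eqref{main} for any particle number and either statistics.
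The coefficient can be measured by counting the particles that leave in bound clusters.
When the trap is kept and the attraction is increased, the entropy is of order $\ln g$ at almost all times, including arbitrarily late ones.

Several questions remain open.
For $\alpha\le\sqrt3-1$, which includes the value $0.7$ used in Ref.~\cite{MC}, we have obtained the order of growth but not its coefficient.
In the unchanged trap the coefficients in Eq.~\eqref{persist} do not match, and the limit is taken at fixed $g_0$.
Determining the exact coefficient there, and treating $g_0=g\to\infty$, appears to require control of repeated many-body collisions.

\appendix
\section{Appendix - Binding estimate}

We prove Lemma~\ref{binding}.
Let $\Theta$ be a smooth function of the relative coordinates with $0\le\Theta\le1$.
We choose it equal to $1$ when all pair distances exceed $\ell$ and to $0$ when some distance is below $\ell/2$, with $|\nabla\Theta|\le C/\ell$ and $|\Delta\Theta|\le C/\ell^2$.
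Let $H'$ be $\Hr$ with $V$ replaced by $\min(V,\binom N2w(\ell/2))$.
Then $H'\ge-E/2$, and the two potentials agree on the support of $\Theta$. Thus
\[
B=H'\Theta-\Theta\Hr=-\nabla\Theta\cdot\nabla-\tfrac12\Delta\Theta .
\]
Let $\Pi$ project onto $\Hr<-E$.
On its range the kinetic energy is at most $g\|V\|_\infty$, so $\|B\Pi\|\le C(1+\sqrt g)/\ell$.
Differentiating $e^{-\tau H'}\Theta e^{\tau\Hr}\Pi$, whose norm is at most $e^{-\tau E/2}$, gives
\[
\Theta\Pi=\int_0^\infty e^{-\tau H'}B\,\Pi\,e^{\tau\Hr}\Pi\,d\tau,\qquad\|\Theta\Pi\|\le\frac2E\|B\Pi\| .
\]
The probability that no pair lies within $\ell$ is at most
\[
\|\Theta\psi_t\|^2\le\big(\sqrt{1-P_E}+\|\Theta\Pi\|\big)^2\le1-P_E+3\|\Theta\Pi\|.
\]
In every other configuration at least two of the $N$ particles have a neighbor.
Permutation symmetry of $|\psi_t|^2$ gives the claim.\qed

\section{Appendix - Cluster motion in a weak trap}

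We prove Theorem~\ref{weak}.
Use Eq.~\eqref{Phi} with $s=\sin(\omega t)/\omega$, which is the lens transformation of the cluster motion~\cite{Niederer}.
For $1\le t\le\theta_0/\omega$, both $s$ and $b$ are comparable to $t$, and $R$ is comparable to its value at $\omega=0$.
Using $\ddot s=-\omega^2s$ and $\dot R\,U_a(y/s)=U_a(y)$, direct differentiation gives
\[
\|(i\partial_t-H)\Phi_t\|\le\big\|[U_a(y)-I_a(y+z)]\Phi_t\big\|+\frac{\omega^2}2\big\||z|^2\Phi_t\big\|+\frac{\|\Delta(e^{-iRU_a}u)\|}{2s^2}.
\]
On the support of $u(y/s)$, the cluster centers are at least $c_1s$ apart for some $c_1>0$.
For $|z|\le c_1s/4$ we therefore have $|U_a(y)-I_a(y+z)|\le C(s^{-2\alpha}+|z|s^{-1-\alpha})$.
For larger $|z|$ the difference is at most $C|z|^2/s^2$.
Since $|z|^2\phi_\nu\in L^2$,
\[
\|(i\partial_t-H)\Phi_t\|\le C\big(t^{-2\alpha}+t^{-1-\alpha}+R^2t^{-2}+\omega^2\big).
\]
The first three terms are integrable at infinity because $\alpha>1/2$.
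The last contributes $O(\omega)$ up to time $\theta_0/\omega$.

Fix an approximating finite sum from Sec.~4.1 and a large time $T$.
At time $T$, both this sum and the exact state converge to their $\omega=0$ counterparts as $\omega\to0$.
Duhamel's formula propagates the approximation from $T$ to $\theta_0/\omega$, with an additional error that vanishes as $\omega\to0$ and then $T\to\infty$.
Equation~\eqref{split} therefore holds in the limit stated in the theorem.
Sections 4.2 and 4.3 apply without change.\qed

\section{Appendix - Level sets of the potential}

We prove Lemma~\ref{sub}.
It suffices to treat $a_1=0$ and $|\xi|\le\ell$, and then to sum over the $n$ centers.

For $\alpha\le1$, $w''$ is positive away from the origin and bounded below on $0<|x|\le\ell$.
On each of the at most $n+1$ pieces into which the centers cut $[-\ell,\ell]$, $G''$ therefore has a uniform positive lower bound.
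The set where $|G-d|\le\eta$ then has measure $O(\eta^{1/2})$.

For general $\alpha$ we use Miller's theorem that the real field with power functions is o-minimal and polynomially bounded~\cite{Miller}.
We need two standard consequences~\cite{Miller,vdD}.
First, the members of a definable family of subsets of the line consist of a uniformly bounded number of points and intervals.
Second, a definable function of $\eta$ that tends to zero with $\eta$ is $O(\eta^\kappa)$ for some $\kappa>0$, and within a definable family only finitely many leading exponents occur.
Here ``definable'' means specified by a first-order formula built from inequalities, arithmetic and fixed real powers.

Our level sets form such a family.
Let $L_\ell(\eta)$ be the supremum of the lengths of intervals in $[-\ell,\ell]$ on which some $G$ with $a_1=0$ varies by at most $2\eta$.
This function is definable in $(\ell,\eta)$.
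It is enough to show that $L_\ell(\eta)\to0$ as $\eta\to0$.
The two facts then give the lemma, with $\kappa$ independent of $\ell$, and we may decrease $\kappa$ to be at most $1/2$.

Suppose that $L_\ell(\eta)$ does not tend to zero.
Pass to a subsequence along which the intervals converge and each center converges or escapes to infinity.
We obtain a nonempty sum of translates of $w$ that is constant on an interval.
By analyticity it is constant on a whole component of the line with the centers removed.

If $\alpha$ is an integer, the sum is given there by a rational function that vanishes at infinity.
The constant would be zero, contradicting $w>0$.
If $\alpha$ is not an integer, take a finite endpoint $a$ of the component.
The terms centered elsewhere are analytic at $a$.
Hence $w(\xi-a)$, and with it $|\xi-a|^\alpha$, would agree on one side of $a$ with a function analytic at $a$, which is false.\qed

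\end{document}
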